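\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Sk}{\mathbf{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Forb}{\mathrm{Forb}}
\newcommand{\restr}[2]{{#1}{\upharpoonright}_{#2}}

\title{From Ramsey degrees to Ramsey expansions via bad colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
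\maketitle

\begin{abstract}
  We give a short elementary proof of the theorem of Ma\v sulovi\'c and Zucker that a directed
  category of finite objects has finite small Ramsey degrees if and only if it has a precompact
  Ramsey expansion with the expansion property. We expand each object by the colorings which
  witness the lower bounds on the Ramsey degrees, and forbid as many of the expanded objects as
  possible. No limit object, group action or topology is needed.
  The original statement also asserts that the expansion is reasonable. A category with two
  objects shows that this clause is false in general. We prove it in all the cases where it is
  true: the expansion is reasonable if and only if the category has the amalgamation property.
\end{abstract}

\section{Introduction}

A class of finite structures that lacks the Ramsey property may still come close to it in two
ways. It may have finite Ramsey degrees, or it may acquire the Ramsey property once its members
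are equipped with extra relations, in finitely many ways each. Kechris, Pestov and
Todor\v cevi\'c~\cite{KPT} showed how such an expansion bounds the degrees (see
also~\cite{vanthe-more}), and Zucker~\cite{zucker} proved the converse for Fra\"\i ss\'e classes
using dynamics on spaces of ultrafilters.

Nguyen Van Th\'e~\cite{vanthe-deg} then found a combinatorial proof of the converse, which
Ma\v sulovi\'c~\cite{masul-kpt} carried over to categories. It builds so-called essential
colorings of the Fra\"\i ss\'e limit by a product argument and K\H onig's lemma, passes to a
minimal subflow of their orbit closure, and applies criteria for the expansion property and the
Ramsey property from~\cite{vanthe-more}. Ma\v sulovi\'c and Zucker~\cite{MZ} treated directed
categories of finite objects, where no limit is given. They derive weak amalgamation, construct a
weak Fra\"\i ss\'e limit in a category of sequences, and adapt the earlier argument to that limit.

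In this paper we obtain the expansion directly from the definition of the Ramsey degree. Since
the degree is the \emph{least} number with a certain property, every object carries a bad coloring
which shows that no smaller number will do. We use these colorings in place of essential ones.
They do not have to be constructed, and they do not have to be chosen coherently, because
restrictions of bad colorings are bad. So there is no need for a limit. Forbidding a maximal set
of colored objects gives the expansion property, and the Ramsey property follows by counting
colors.

Several ingredients have precedents. Expansions by families of colorings appear
in~\cite{vanthe-deg,masul-kpt,MZ}, and the count in Lemma~\ref{lem.rp} is the idea behind the
criteria for the Ramsey property in \cite[Section~10]{KPT} and
\cite[Proposition~8]{vanthe-more}. Closest in method is the work of Hadek~\cite{hadek}, who uses
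the restriction maps between sets of bad colorings to characterize the Ramsey property, and who
derives the expansion property from minimality by the argument we use in Lemma~\ref{lem.ep}. His
theorem on minimal expansions assumes that a precompact Ramsey expansion exists. What we add is
the observation that a minimal family of colorings which are bad for the Ramsey \emph{degrees} is
already a Ramsey expansion.

One clause of \cite[Theorem~5.1]{MZ} has to be corrected. The expansion is claimed there to be
reasonable, and with this word the theorem is false (Example~\ref{ex.chains}). We prove all the
rest of that theorem under its original hypotheses, and we show that the expansion is reasonable
exactly when the category has the amalgamation property. It is always a full subcategory of a
reasonable expansion, which is what the argument in~\cite{MZ} provides.

Section~\ref{sec.prelim} fixes the terminology. Section~\ref{sec.bad} contains the entire passage
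from degrees to expansions. Section~\ref{sec.reas} determines when the expansion is reasonable.
In Section~\ref{sec.main} we state the main result and deduce weak amalgamation, the version for
first-order structures and the dual version. Apart from Zorn's lemma, the proofs rely on no
outside result.

\section{Preliminaries}
\label{sec.prelim}

Our notation follows~\cite{MZ}. Categories are locally small, composition is written with a dot,
and $A \to B$ means that $\hom(A,B)$ is nonempty. A category is \emph{directed} if any two objects
have morphisms to a common object. It has the \emph{amalgamation property} if for any two
morphisms $f_0, f_1$ with a common domain there are $g_0, g_1$ with
$g_0 \cdot f_0 = g_1 \cdot f_1$.

We identify $k \in \NN = \{1,2,\ldots\}$ with $\{0,\ldots,k-1\}$. The notation
$C \longrightarrow (B)^A_{k,t}$ says that each coloring $\chi : \hom(A,C) \to k$ takes at most $t$
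values on $w \cdot \hom(A,B)$ for some $w \in \hom(B,C)$. We omit $t$ if it equals~$1$. The
\emph{(small) Ramsey degree} $t(A)$ is the least $t \in \NN$ such that for all $B$ and $k$ some $C$
satisfies $C \longrightarrow (B)^A_{k,t}$, and is $\infty$ if there is no such~$t$. A category has
\emph{finite Ramsey degrees} if $t(A) < \infty$ for all $A$, and the \emph{Ramsey property} if
$t(A) = 1$ for all~$A$.

In~\cite{MZ}, a category $\CC$ whose morphisms are mono is called a \emph{category of finite
objects} if it has a countable skeleton $\Sk$ in which hom-sets are finite, each object receives
morphisms from only finitely many objects, and any two morphisms into an object factor through a
least subobject of it. We need only the following consequence:
\begin{description}
\item[(F)] $\CC$ has a skeleton $\Sk$ such that $\Ob(\Sk)$ is a set and
  $\bigcup_{A \in \Ob(\Sk)} \hom(A,C)$ is finite for every $C \in \Ob(\CC)$.
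\end{description}

An \emph{expansion} of $\CC$ is a functor $U : \CC^* \to \CC$ that is surjective on objects and
injective on hom-sets. Objects of $\CC^*$ lying over $A, B, \ldots$ are denoted by
$A^*, B^*, \ldots$ and called expansions of $A, B, \ldots$, and we regard $\hom(A^*,B^*)$ as a
subset of $\hom(A,B)$. We say that $U$
\begin{itemize}
\item is \emph{precompact} if every $U^{-1}(A)$ is finite;
\item has \emph{unique restrictions} if for each $B^*$ and $e \in \hom(A,B)$ exactly one
  $A^* \in U^{-1}(A)$ satisfies $e \in \hom(A^*,B^*)$; this object is denoted by $\restr{B^*}{e}$,
  and uniqueness gives $\restr{(\restr{C^*}{g})}{e} = \restr{C^*}{g \cdot e}$;
\item has the \emph{expansion property} if for each $A$ there is a $B$ with $A^* \to B^*$ for all
  $A^* \in U^{-1}(A)$ and $B^* \in U^{-1}(B)$;
\item is \emph{reasonable} if for each $A^*$ and $e \in \hom(A,B)$ some $B^* \in U^{-1}(B)$
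  satisfies $e \in \hom(A^*,B^*)$.
\end{itemize}
We call $U$ a \emph{Ramsey expansion} if it has the first three properties and $\CC^*$ has the
Ramsey property. In~\cite{MZ} this term also includes the fourth property, which we keep separate.

\section{Bad colorings and precompact expansions}
\label{sec.bad}

Throughout this section $\CC$ is a directed category which satisfies (F) and has finite Ramsey
degrees. For each $A \in \Ob(\Sk)$ fix $k_A \in \NN$ and $B_A \in \Ob(\Sk)$ such that every
$C \in \Ob(\CC)$ has a coloring $\gamma_A : \hom(A,C) \to k_A$ with
\begin{equation}\label{eq.bad}
  |\gamma_A(w \cdot \hom(A,B_A))| \ge t(A) \quad\text{for all } w \in \hom(B_A,C).
\end{equation}
If $t(A) \ge 2$, the existence of $k_A$ and $B_A$ is just the statement that $t(A)-1$ fails the
condition defining the degree. If $t(A) = 1$, take $k_A = 1$ and $B_A = A$.

A \emph{colored object} is a pair $(C,\gamma)$, where $C \in \Ob(\CC)$ and $\gamma$ is a family of
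colorings $\gamma_A : \hom(A,C) \to k_A$, one for each $A \in \Ob(\Sk)$. Colored objects form a
category $\DD$ in which a morphism $(B,\beta) \to (C,\gamma)$ is a $w \in \hom(B,C)$ such that
\begin{equation}\label{eq.mor}
  \beta_A(f) = \gamma_A(w \cdot f) \quad\text{for all } A \in \Ob(\Sk) \text{ and } f \in \hom(A,B).
\end{equation}
The forgetful functor $V : \DD \to \CC$ is precompact by (F). It has unique restrictions because
\eqref{eq.mor} defines $\beta$ in terms of $\gamma$ and~$w$. Call $(C,\gamma)$ \emph{bad} if
\eqref{eq.bad} holds for every $A \in \Ob(\Sk)$. Every object of $\CC$ has a bad expansion, and
restrictions of bad objects are bad.

For a set $\calF$ of colored objects lying over $\Sk$, let $\Forb(\calF)$ be the full subcategory
of $\DD$ whose objects are the bad objects that receive no morphism from a member of~$\calF$. It
is closed under restrictions. Call $\calF$ \emph{avoidable} if every object of $\CC$ has an
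expansion in $\Forb(\calF)$. The empty set is avoidable. So is the union of a chain of avoidable
sets: if the union excluded all of the finitely many bad expansions of some $C$, then one set in
the chain would already do so. By Zorn's lemma there is a maximal avoidable set~$\calF$. Put
\[
  \CC^* = \Forb(\calF),
\]
and let $U : \CC^* \to \CC$ be the restriction of~$V$. This is a precompact expansion with unique
restrictions.

\begin{LEM}\label{lem.ep}
  For all $B_1^*, \ldots, B_n^* \in \Ob(\CC^*)$ there is a $D \in \Ob(\CC)$ such that
  $B_i^* \to D^*$ for all $i$ and all $D^* \in U^{-1}(D)$. In particular, $U$ has the expansion
  property and $\CC^*$ is directed.
\end{LEM}
\begin{proof}
  Restricting along isomorphisms, we may assume that each $B_i^*$ lies over~$\Sk$. Since
  $B_i^* \to B_i^*$, we have $B_i^* \notin \calF$, so $\calF \cup \{B_i^*\}$ is not avoidable. This
  means that for some $D_i \in \Ob(\CC)$ every member of $U^{-1}(D_i)$ receives a morphism
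  from~$B_i^*$. Choose $D$ with $D_i \to D$ for all~$i$. Every $D^* \in U^{-1}(D)$ has a
  restriction in $U^{-1}(D_i)$, and therefore $B_i^* \to D^*$.
\end{proof}

\begin{LEM}\label{lem.rp}
  $\CC^*$ has the Ramsey property.
\end{LEM}
\begin{proof}
  Let $A^* = (A,\alpha)$ and $B^*$ be objects of $\CC^*$, and let $k \in \NN$. Again we may assume
  that $A \in \Ob(\Sk)$. Lemma~\ref{lem.ep}, applied to $B^*$ and an expansion of $B_A$, gives a
  $D$ such that $B_A \to D$ and $B^* \to D^*$ for all $D^* \in U^{-1}(D)$. Choose $C$ with
  \[
    C \longrightarrow (D)^A_{k_A k,\; t(A)}
  \]
  and any $C^* = (C,\gamma) \in U^{-1}(C)$. We show that $C^* \longrightarrow (B^*)^{A^*}_k$.

  Given $\chi : \hom(A^*,C^*) \to k$, extend it arbitrarily to $\hom(A,C)$ and color each
  $f \in \hom(A,C)$ by the pair $(\gamma_A(f), \chi(f))$. There is a $w \in \hom(D,C)$ such that
  the set $X = w \cdot \hom(A,D)$ satisfies
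  \[
    |\{(\gamma_A(f), \chi(f)) : f \in X\}| \;\le\; t(A) \;\le\; |\{\gamma_A(f) : f \in X\}|.
  \]
  The first inequality comes from the choice of $C$, and the second from \eqref{eq.bad} and
  $B_A \to D$. Hence, on $X$, the value of $\gamma_A$ determines the value of~$\chi$.
  By~\eqref{eq.mor}, $\gamma_A$ has the constant value $\alpha_A(\id_A)$ on $\hom(A^*,C^*)$, so
  $\chi$ is constant on $X \cap \hom(A^*,C^*)$.

  By the choice of $D$ there is a $u \in \hom(B^*, \restr{C^*}{w})$. Then
  $w \cdot u \in \hom(B^*,C^*)$, and $w \cdot u \cdot \hom(A^*,B^*)$ is monochromatic because it is
  contained in $X \cap \hom(A^*,C^*)$.
\end{proof}

\section{Amalgamation and reasonable expansions}
\label{sec.reas}

We now decide when a Ramsey expansion is reasonable. The answer depends only on $\CC$, and the
construction above plays no part in it. The first step is the classical argument of
Ne\v set\v ril and R\"odl~\cite{NR}.

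\begin{LEM}\label{lem.ap}
  If $U : \CC^* \to \CC$ is a Ramsey expansion of a directed category, then $\CC^*$ has the
  amalgamation property.
\end{LEM}
\begin{proof}
  Let $f_i \in \hom(A^*,B_i^*)$ for $i = 0,1$. Let $D_i$ witness the expansion property for $B_i$,
  choose $D$ with $D_0 \to D$ and $D_1 \to D$, and take any $D^* \in U^{-1}(D)$. As $D^*$ restricts
  to an expansion of $D_i$, there are $u_i \in \hom(B_i^*,D^*)$. Take
  $C^* \longrightarrow (D^*)^{A^*}_2$, and color the members of $\hom(A^*,C^*)$ according to
  whether they have the form $g \cdot f_0$ with $g \in \hom(B_0^*,C^*)$. Let $w \in \hom(D^*,C^*)$
  be such that $w \cdot \hom(A^*,D^*)$ is monochromatic. Since $w \cdot u_0 \cdot f_0$ has that
  form, so does $w \cdot u_1 \cdot f_1$, and this amalgamates $f_0$ and~$f_1$.
\end{proof}

\begin{PROP}\label{prop.reas}
  Let $U : \CC^* \to \CC$ be a Ramsey expansion of a directed category with finite hom-sets. Then
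  $U$ is reasonable if and only if $\CC$ has the amalgamation property.
\end{PROP}
\begin{proof}
  $(\Rightarrow)$ Given $f_i \in \hom(A,B_i)$ for $i = 0,1$, take any $A^* \in U^{-1}(A)$, choose
  $B_i^*$ with $f_i \in \hom(A^*,B_i^*)$, and amalgamate in $\CC^*$ by Lemma~\ref{lem.ap}.

  $(\Leftarrow)$ Let $e \in \hom(A,B)$ and $A^* \in U^{-1}(A)$. Let $D$ witness the expansion
  property for $A$, and write $\hom(A,D) = \{f_1, \ldots, f_n\}$. Put $j_0 = \id_D$. For
  $i = 1, \ldots, n$, use amalgamation to find $r_i, s_i$ with
  $r_i \cdot j_{i-1} \cdot f_i = s_i \cdot e$, and put $j_i = r_i \cdot j_{i-1}$. We end with a
  morphism $j = j_n : D \to E$ such that each $j \cdot f_i$ equals $v_i \cdot e$ for some
  $v_i \in \hom(B,E)$.

  Take any $E^* \in U^{-1}(E)$. By the choice of $D$, some $f_i$ belongs to
  $\hom(A^*, \restr{E^*}{j})$. Then $B^* = \restr{E^*}{v_i}$ is as required, since
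  $\restr{B^*}{e} = \restr{E^*}{v_i \cdot e} = \restr{E^*}{j \cdot f_i} = A^*$.
\end{proof}

Finite Ramsey degrees do not imply amalgamation, so a reasonable Ramsey expansion need not exist.
In the following example this can be checked by hand.

\begin{EX}\label{ex.chains}
  Let $\CC$ consist of the linear orders $A = \{0\}$ and $B = \{0 < 1\}$ and their embeddings. The
  only morphisms other than identities are $f_0, f_1 : A \to B$. This is a directed category of
  finite objects whose morphisms are mono; the least subobject through which two embeddings factor
  is the union of their images. No hom-set has more than two elements, so all Ramsey degrees are
  at most~$2$.

  Let $U : \CC^* \to \CC$ be any reasonable expansion with the expansion property. Take
  $A^* \in U^{-1}(A)$ and choose $B_i^*$ with $f_i \in \hom(A^*,B_i^*)$. The only morphism of $\CC$
  with domain $B$ is $\id_B$, so the expansion property forces $\id_B \in \hom(B_0^*,B_1^*)$. Thus
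  $\hom(A^*,B_1^*) = \{f_0,f_1\}$. Every morphism with domain $B_1^*$ lies over $\id_B$, so the
  coloring $f_i \mapsto i$ shows that no $C^*$ satisfies $C^* \longrightarrow (B_1^*)^{A^*}_2$.
  Hence $\CC^*$ does not have the Ramsey property.
\end{EX}

This contradicts Theorem~5.1 and Corollary~5.2 of~\cite{MZ} as they are stated. The proof there
obtains from \cite[Theorem~4.3]{MZ} a reasonable expansion together with a full subcategory which
has the Ramsey property. It then treats the restriction to that subcategory as reasonable too, and
this step fails.

\section{The Main Result}
\label{sec.main}

The following is \cite[Theorem~5.1]{MZ} with the clause on reasonableness corrected.

\begin{THM}\label{thm.main}
  Let $\CC$ be a directed category whose morphisms are mono. Assume that $\CC$ is a category of
  finite objects, or merely that it satisfies {\rm (F)}. Then the following are equivalent:
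  \begin{enumerate}
  \item[\rm (1)] $\CC$ has finite Ramsey degrees.
  \item[\rm (2)] There is a precompact expansion $U : \CC^* \to \CC$ with unique restrictions and
    the expansion property such that $\CC^*$ has the Ramsey property.
  \item[\rm (3)] There are a reasonable precompact expansion $V : \DD \to \CC$ with unique
    restrictions and a directed full subcategory $\CC^*$ of $\DD$ such that the restriction of $V$
    to $\CC^*$ is as in~{\rm (2)}.
  \end{enumerate}
  If $\CC$ has the amalgamation property, then every $U$ as in {\rm (2)} is reasonable. Otherwise
  none is.
\end{THM}
\begin{proof}
  $(1) \Rightarrow (3)$ Take $V$ and $\CC^*$ from Section~\ref{sec.bad}. By Lemmas~\ref{lem.ep}
  and~\ref{lem.rp}, it remains to see that $V$ is reasonable. Given $(B,\beta)$ and
  $w \in \hom(B,C)$, formula~\eqref{eq.mor} defines $\gamma_A$ unambiguously on
  $w \cdot \hom(A,B)$, because $w$ is mono. Let $\gamma_A$ be $0$ elsewhere.

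  $(3) \Rightarrow (2)$ is trivial.

  $(2) \Rightarrow (1)$ This is the standard argument (cf.~\cite{KPT,masul-kpt}). Let
  $U^{-1}(A) = \{A_1^*, \ldots, A_n^*\}$. Given $B$ and $k$, take $C_0^* \in U^{-1}(B)$ and choose
  \[
    C_i^* \longrightarrow (C_{i-1}^*)^{A_i^*}_k \quad\text{for } i = 1, \ldots, n.
  \]
  Let $\chi : \hom(A,C_n) \to k$ be a coloring. For $i = n, \ldots, 1$ in turn, choose
  $w_i \in \hom(C_{i-1}^*,C_i^*)$ so that $\chi$ is constant on
  $X_i = w_n \cdots w_i \cdot \hom(A_i^*,C_{i-1}^*)$. Since restrictions exist, each
  $f \in \hom(A,B)$ belongs to some $\hom(A_i^*,C_0^*)$, and then $w_n \cdots w_1 \cdot f \in X_i$.
  So $C_n \longrightarrow (B)^A_{k,n}$, and $t(A) \le n$.

  The last two assertions are Proposition~\ref{prop.reas}.
\end{proof}

Weak amalgamation, which is the starting point in~\cite{MZ}, now comes out as a consequence for
these categories. It is accompanied by a weak form of reasonableness.

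\begin{COR}
  Let $\CC$ be as in Theorem~\ref{thm.main}, with finite Ramsey degrees, and let $U$ be a Ramsey
  expansion of it. For every $A$ there is an $f \in \hom(A,A')$ such that, for all
  $g_i \in \hom(A',B_i)$, $i = 0,1$:
  \begin{enumerate}
  \item[\rm (a)] every expansion of $A$ that is a restriction along $f$ is also a restriction
    along $g_i \cdot f$;
  \item[\rm (b)] $g_0 \cdot f$ and $g_1 \cdot f$ can be amalgamated.
  \end{enumerate}
\end{COR}
\begin{proof}
  For $h \in \hom(A,C)$ let $P_h = \{\restr{C^*}{h} : C^* \in U^{-1}(C)\}$, a nonempty finite set.
  Choose $f$ with $|P_f|$ least. As $P_{g_i \cdot f} \subseteq P_f$, the two sets are equal, which
  is~(a). Now fix $A^* \in P_f$, choose $B_i^*$ with $g_i \cdot f \in \hom(A^*,B_i^*)$, and apply
  Lemma~\ref{lem.ap} to get~(b).
\end{proof}

Next we turn to first-order structures. A class of structures is regarded as a category with
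embeddings as morphisms, so directedness is the joint embedding property.

\begin{COR}
  Let $\Theta$ be a first-order signature and $\KK$ a class of finite $\Theta$-structures with the
  joint embedding property. Then $\KK$ has finite Ramsey degrees if and only if, for some
  signature $\Theta^* \supseteq \Theta$ and some class $\KK^*$ of $\Theta^*$-structures, taking
  reducts is a Ramsey expansion $\KK^* \to \KK$. Such an expansion is reasonable if and only if
  $\KK$ has the amalgamation property.
\end{COR}
\begin{proof}
  A finite structure has finitely many substructures, each with finitely many automorphisms, so
  (F) holds. By Theorem~\ref{thm.main} it suffices to present colored objects as structures.
  Enumerate each $A \in \Ob(\Sk)$ as a tuple $\bar a$, and add relation symbols $R_{A,i}$ of arity
  $|A|$ for $i < k_A$. (An empty $A$ has $k_A = 1$ and needs no symbol.) In $(C,\gamma)$ interpret
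  $R_{A,i}$ as
  \[
    \{f(\bar a) : f \in \hom(A,C),\ \gamma_A(f) = i\}.
  \]
  These relations determine~$\gamma$. If $w : B \to C$ is a $\Theta$-embedding, then a map
  $f : A \to B$ is an embedding if and only if $w \cdot f$ is. Hence $w$ preserves and reflects the
  new relations exactly when it satisfies~\eqref{eq.mor}.
\end{proof}

Finally, Theorem~\ref{thm.main} can be applied to $\CC^\op$. This covers the dually directed
categories of finite quotients considered in \cite[Corollary~5.3]{MZ}.

\begin{COR}
  Let $\CC$ be a category whose morphisms are epi, and assume that $\CC^\op$ is directed and
  satisfies {\rm (F)}. Then $\CC$ has finite dual Ramsey degrees (that is, $\CC^\op$ has finite
  Ramsey degrees) if and only if it has an expansion $U$ such that $U^\op$ is a Ramsey expansion.
  In that case $U^\op$ is reasonable if and only if $\CC^\op$ has the amalgamation property.
\end{COR}

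\end{document}
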